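\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\cu}{{\mathcal U}}
\newcommand{\cv}{{\mathcal V}}
\newcommand{\XM}{{\mathbb X}(M)}
\newcommand{\YM}{{\mathbb Y}(M)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[An operation on idempotents and monoid actions]{An operation on idempotents and\\ Solecki's theorem on monoid actions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Solecki's theorem on actions of almost R-trivial monoids on compact right topological semigroups.
One choice of a minimal idempotent in a semigroup of functions produces an equivariant binary operation on idempotents, and the
function required by the theorem is written down as a formula in this operation. The argument also shows that maximal chains can always
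be sent to minimal idempotents, which the original theorem asserts only for monoids with at most two principal right ideals.
We include a direct derivation of the associated Ramsey theorem for located words.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Our purpose is to simplify the proof of the main theorem of Solecki's paper \cite[Theorem~2.4]{So}. The theorem concerns a finite almost
R-trivial monoid $M$ acting by continuous endomorphisms on a compact right topological semigroup $U$. It provides an equivariant, order
reversing function $g$ from the forest $\YM$ of chains of principal right ideals of $M$ to the idempotents of $U$, which sends maximal chains
into the smallest compact two-sided ideal of $U$. The Ramsey theorems of Furstenberg--Katznelson \cite{FK} and Gowers \cite{Go} are among its consequences.

Section~\ref{S:act} contains the definitions and the entire proof. The proof has three ingredients: (1) an operation; (2) an idempotent; and (3) a formula.

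(1) There is an equivariant binary operation $\diamond$ on the idempotents of $U$ with
\[
e\diamond e=e,\qquad e\diamond f\leq e,\qquad (e\diamond f)\diamond f=e\diamond f,
\]
and such that $e\diamond f$ is minimal whenever $f$ is. To find it, we regard binary operations as elements of a compact semigroup
and take a minimal idempotent below the first projection. This is Lemma~\ref{L:op}, the new point of the paper.

(2) There is a minimal idempotent $u\in U$ for which $a(u)$ is determined by $aM$. This is the easy step of the original proof,
\cite[Lemma~2.6]{So}, and its argument is the one familiar from ultrafilter proofs of the Hales--Jewett theorem, see \cite{BBH}. We repeat it in Lemma~\ref{L:u}.

(3) For a chain $y=\{a_1M\subseteq\cdots\subseteq a_kM\}$, we put
\[
g(y)=\bigl(\cdots\bigl(a_1(u)\diamond a_2(u)\bigr)\diamond\cdots\bigr)\diamond a_k(u).
\]
Each assertion of the theorem is then read off from (1).

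In Section~\ref{S:ram}, we derive from the theorem the Ramsey statement \cite[Corollary~4.3]{So}. The derivation is the standard
Galvin--Glazer construction, see \cite[Chapter~2]{To}; it does not use the function arrays or tensor products of \cite{So}.

Let us compare the argument with the earlier ones. Most of the work in \cite{So} goes into Lemma~2.5 there, which is proved by
recursion along the forest. At each stage, a new compact semigroup of equivariant functions is defined, shown to be non-empty by
multiplying down the branches, and used to replace the current function by a new idempotent one. The recursion secures one of the two equations in
the definition of the order on idempotents, and a further multiplication, up the branches, secures the other. The same scheme is used by Lupini in
\cite[Lemma~2.1]{Lu} and \cite[Section~2]{Lu2}. Agostini and Colla \cite{AC} extend (2) to a larger class of monoids and then invoke
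\cite[Lemma~2.5]{So}. In the proof below, the stages and both corrections disappear, as does the notion of a strong $M$-partial order.
The operation $\diamond$ is chosen once, with no reference to the forest.

We borrow from \cite{Lu}, \cite{Lu2}, and \cite{So} the observation that equivariant functions form a compact semigroup. The use of
minimal idempotents in subsemigroups of products goes back to \cite{FK}. For finite algebras, operations with
$(e\diamond f)\diamond f=e\diamond f$ are commonly obtained by iteration, see \cite[Chapter~4]{HM}; here minimality takes the place of iteration.

\section{Monoid actions and idempotents}\label{S:act}

After fixing the terminology, which follows \cite{So}, we state Solecki's theorem in a slightly stronger form as Theorem~\ref{T:main} and prove it.
The only results quoted in the proof are the textbook facts in Proposition~\ref{P:facts}.

\subsection{Monoids and their partial orders}

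Let $M$ be a finite monoid. In all actions of $M$, the identity $1_M$ acts trivially. The {\bf R-class} of $b\in M$ is the set
$\{c\in M\colon cM=bM\}$. The monoid is {\bf almost R-trivial} if $ab=b$ holds whenever $a,b\in M$ and the R-class of $b$ is not a singleton.

Order the set
\[
\XM=\{bM\colon b\in M\}
\]
by inclusion. The formula $a(bM)=abM$ defines an action of $M$ on $\XM$ that preserves inclusion. Let $\YM$ be the set of non-empty chains in $\XM$,
with $x\leq_{\YM}y$ meaning that $x$ is an initial segment of $y$. The action on $\YM$ is given by $ay=\{ap\colon p\in y\}$.
Since $M=1_MM$ is the largest element of $\XM$, it is the last element of every chain that is maximal in $\YM$.

\subsection{Idempotents in compact semigroups}

A {\bf compact right topological semigroup} is a non-empty semigroup $U$ with a compact Hausdorff topology in which all the maps
$x\mapsto xu$, for $u\in U$, are continuous. Powers of $U$ and non-empty closed subsemigroups of $U$ are again of this kind.
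The set $E(U)$ of idempotents is partially ordered by
\[
e\leq f\Longleftrightarrow ef=fe=e,
\]
and its minimal elements are the {\bf minimal idempotents}. Endomorphisms of $U$ map $E(U)$ to itself and preserve $\leq$.
Ideals are non-empty by convention, and $I(U)$ denotes the smallest compact two-sided ideal of $U$.

For the following facts, see \cite[Theorems~1.59, 1.60, 2.5, and Corollary~2.6]{HS}.

\begin{proposition}\label{P:facts}
Let $U$ be a compact right topological semigroup.
\begin{enumerate}
\item[(i)] $U$ has an idempotent, and below each idempotent there is a minimal one.

\item[(ii)] An idempotent is minimal if and only if it lies in every two-sided ideal of $U$.
\end{enumerate}
\end{proposition}

\subsection{The theorem and its proof}

{\em Throughout this subsection, $U$ is a compact right topological semigroup, and $M$ is a finite monoid with a fixed action on $U$ by continuous endomorphisms.}

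\begin{theorem}\label{T:main}
If $M$ is almost R-trivial, then there is $g\colon\YM\to E(U)$ such that
\begin{enumerate}
\item[(i)] $g(ay)=a(g(y))$ for all $a\in M$ and $y\in\YM$;

\item[(ii)] $g(y)\leq g(x)$ whenever $x\leq_{\YM}y$;

\item[(iii)] if $y$ is maximal in $\YM$, then $g(y)$ is a minimal idempotent; in particular, $g(y)\in I(U)$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem~2.4]{So}, except that there the minimality in (iii) is obtained only when $\XM$ has at most two elements.
We prove two lemmas first.

\begin{lemma}\label{L:op}
There is a binary operation $\diamond$ on $E(U)$ such that, for all $e,f\in E(U)$ and $a\in M$,
\begin{enumerate}
\item[(a)] $a(e\diamond f)=a(e)\diamond a(f)$;

\item[(b)] $e\diamond e=e$;

\item[(c)] $e\diamond f\leq e$;

\item[(d)] $(e\diamond f)\diamond f=e\diamond f$;

\item[(e)] if $f$ is minimal, then so is $e\diamond f$.
\end{enumerate}
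\end{lemma}

\begin{proof}
Let $V$ consist of all functions $\phi\colon E(U)\times E(U)\to U$ with
\[
a(\phi(e,f))=\phi(a(e),a(f))\;\hbox{ and }\;\phi(e,e)=e,
\]
for all $a\in M$ and $e,f\in E(U)$. Since $M$ acts by continuous endomorphisms, $V$ is a closed subsemigroup of $U^{E(U)\times E(U)}$.
Multiplication is pointwise, so the idempotents of $V$ are its $E(U)$-valued elements, and they are ordered pointwise. The projections
$\pi_1(e,f)=e$ and $\pi_2(e,f)=f$ are among them. Choose a minimal idempotent $\mu$ of $V$ with $\mu\leq\pi_1$, and set
\[
e\diamond f=\mu(e,f).
\]
Points (a) and (b) say that $\mu\in V$, and (c) says that $\mu\leq\pi_1$.

The $E(U)$-valued function $\nu(e,f)=(e\diamond f)\diamond f$ belongs to $V$ by (a) and (b), and $\nu\leq\mu$ by (c).
As $\mu$ is minimal, $\nu=\mu$, which is (d).

By Proposition~\ref{P:facts}(ii), $\mu$ lies in the two-sided ideal $V\pi_2V$. Evaluating at $(e,f)$, we get $e\diamond f\in UfU$.
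So if $f$ lies in every two-sided ideal of $U$, then $e\diamond f$ does too. By Proposition~\ref{P:facts}(ii), this is (e).
\end{proof}

\begin{lemma}\label{L:u}
If $M$ is almost R-trivial, then there is a minimal idempotent $u\in U$ such that $b(u)=c(u)$ whenever $b,c\in M$ and $bM=cM$.
\end{lemma}

\begin{proof}
Let $B$ be the union of the R-classes that are not singletons. It suffices to make $b(u)$ independent of $b\in B$, so we can assume that $B\neq\emptyset$.
The points of $U$ fixed by all of $M$ form a closed subsemigroup $T$. For $b\in B$, we have $b(U)\subseteq T$, since $ab=b$ for all $a\in M$;
in particular, $T\neq\emptyset$. Choose a minimal idempotent $v$ of $T$ and then a minimal idempotent $u$ of $U$ with $u\leq v$.
For $b\in B$, the idempotent $b(u)$ lies in $T$ and $b(u)\leq b(v)=v$. Hence $b(u)=v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Take $\diamond$ and $u$ from the two lemmas. Setting $h(bM)=b(u)$ gives a well defined equivariant function $h\colon\XM\to E(U)$.
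For $y\in\YM$, write $y=\{p_1,\dots,p_k\}$ with $p_1\subseteq\cdots\subseteq p_k$, and let
\begin{equation}\label{E:g}
g(y)=h(p_1)\diamond h(p_2)\diamond\cdots\diamond h(p_k),
\end{equation}
where the operations are performed from left to right. We allow repetitions in the list $p_1,\dots,p_k$. They do not affect \eqref{E:g}:
if $p_{i+1}=p_i$, then the term $h(p_{i+1})$ can be dropped, by (b) if $i=1$ and by (d) if $i>1$.

(i) The list $ap_1\subseteq\cdots\subseteq ap_k$ enumerates $ay$, possibly with repetitions. So, by (a),
\[
a(g(y))=h(ap_1)\diamond\cdots\diamond h(ap_k)=g(ay).
\]

(ii) If $x\leq_{\YM}y$, then $x=\{p_1,\dots,p_j\}$ for some $j\leq k$. So, by (c),
\[
g(y)=g(x)\diamond h(p_{j+1})\diamond\cdots\diamond h(p_k)\leq g(x).
\]

(iii) If $y$ is maximal, then the last term in \eqref{E:g} is $h(M)=u$. Thus $g(y)$ is either $u$ or of the form $e\diamond u$, and it is minimal by (e).
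It lies in $I(U)$ by Proposition~\ref{P:facts}(ii).
\end{proof}

Almost R-triviality was used only in Lemma~\ref{L:u}. By \cite[Theorem~1.5]{AC}, the conclusion of that lemma holds for every finite monoid $M$
without non-trivial subgroups in which the ideals $bM$, for $b$ whose R-class is not a singleton, form a chain. So the conclusion of Theorem~\ref{T:main}, including
the minimality in (iii), holds for these monoids as well.

\section{The Ramsey theorem for located words}\label{S:ram}

{\em In this section, $M$ is a finite almost R-trivial monoid.}

We show how to pass from Theorem~\ref{T:main} to the Ramsey theorem stated in the introduction of \cite{So}.

\subsection{Located words and their types}

A {\bf located word} is an $M$-valued function whose domain is a finite non-empty subset of $\mathbb N$. Let $S$ be the set of located words,
and let $D$ be the set of those that take the value $1_M$. We write $v\prec w$ if $\max{\rm dom}(v)<\min{\rm dom}(w)$, and in this case $vw=v\cup w$.
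The monoid acts on $S$ by $a(w)(n)=aw(n)$.

Let $\langle\YM\rangle$ be the semigroup, with operation $\vee$, presented by the set of generators $\YM$ and the relations
\begin{equation}\label{E:rel}
x\vee y=y\vee x=y,\;\hbox{ for }x\leq_{\YM}y.
\end{equation}

\begin{corollary}[Solecki]\label{C:ram}
Let $\mathbf y$ be maximal in $\YM$, and let $F\subseteq\langle\YM\rangle$ be finite. Given a finite coloring of $S$, there are
$w_0\prec w_1\prec\cdots$ in $D$ such that, for each $z\in F$, all the words
\[
a_0(w_{n_0})\cdots a_k(w_{n_k})
\]
with $n_0<\cdots<n_k$, $a_0,\dots,a_k\in M$, and $a_0{\mathbf y}\vee\cdots\vee a_k{\mathbf y}=z$ have the same color.
\end{corollary}

In \cite[Corollary~4.3]{So}, this result is phrased for words over a sequence of $M$-sets $X_n$ with distinguished points $x_n$. To obtain that version,
pull the coloring back along the map sending a located word $w$ with domain $\{m_1<\cdots<m_l\}$ to the word $(w(m_1)x_{m_1})\cdots(w(m_l)x_{m_l})$.
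This map respects products and the action, and it takes elements of $D$ to words containing a distinguished point.

The next lemma allows us to assume that $F$ is closed under passing to tails.

\begin{lemma}\label{L:tail}
Each finite subset of $\langle\YM\rangle$ is included in a finite set $F$ such that $y\vee z\in F$ implies $z\in F$, for $y\in\YM$ and $z\in\langle\YM\rangle$.
\end{lemma}

\begin{proof}
Call a sequence in $\YM$ alternating if its consecutive terms are incomparable. Let $\ell(y_0,\dots,y_k)$ be the greatest length of an alternating
subsequence of $y_0,\dots,y_k$. This number does not change when we delete a term $x$ adjacent to a term $y$ with $x\leq_{\YM}y$. Indeed, an alternating
subsequence that uses the first of these terms omits the second, and it can use the second instead, since whatever is comparable with $y$ is comparable with
its initial segment $x$. So $\ell$ is well defined on $\langle\YM\rangle$, and clearly $\ell(z)\leq\ell(y\vee z)$. A shortest sequence representing $z$ is
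alternating, so it has length $\ell(z)$. Therefore $F=\{z\colon\ell(z)\leq r\}$ is finite, and it is as required for large $r$.
\end{proof}

\subsection{From idempotents to sequences}

For $v\in S$ and $C\subseteq S$, let
\[
v^{-1}C=\{w\in S\colon v\prec w\hbox{ and }vw\in C\}.
\]
Let $\gamma S$ be the space of ultrafilters on $S$ containing all the sets $v^{-1}S$. With the product
\[
C\in\cu*\cv\Longleftrightarrow\{v\colon v^{-1}C\in\cv\}\in\cu,
\]
it is a compact right topological semigroup \cite[Corollary~2.7]{To}. Since the action on $S$ preserves domains and products, taking images of
ultrafilters gives an action of $M$ on $\gamma S$ by continuous endomorphisms. The set $D$ contains words that start arbitrarily late, and $vw\in D$
as soon as one of the factors is in $D$. Hence $\{\cu\in\gamma S\colon D\in\cu\}$ is a two-sided ideal.

\begin{proof}[Proof of Corollary~\ref{C:ram}]
Enlarge $F$ as in Lemma~\ref{L:tail}. Apply Theorem~\ref{T:main} to $\gamma S$. By its point (ii), $g$ respects \eqref{E:rel}, so it extends to a
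homomorphism $g\colon\langle\YM\rangle\to\gamma S$. Let $\cu=g({\mathbf y})$. Then $D\in\cu$ by point (iii) and Proposition~\ref{P:facts}(ii), while point (i) gives
\begin{equation}\label{E:hom}
g(a{\mathbf y})=a(\cu)\;\hbox{ and }\;g(a{\mathbf y}\vee z)=a(\cu)*g(z).
\end{equation}

For $z\in F$, let $C^0_z$ be the color class that belongs to $g(z)$. Given sets $C^n_z\in g(z)$, for $z\in F$, choose $w_n\in D$,
with $w_{n-1}\prec w_n$ if $n>0$, so that for all $a\in M$ and $z\in F$
\begin{enumerate}
\item[($\alpha$)] $a(w_n)\in C^n_{a{\mathbf y}}$, if $a{\mathbf y}\in F$;

\item[($\beta$)] $a(w_n)^{-1}C^n_{a{\mathbf y}\vee z}\in g(z)$, if $a{\mathbf y}\vee z\in F$.
\end{enumerate}
This is possible since, by \eqref{E:hom}, each of these finitely many conditions holds on a set in $\cu$. Let $C^{n+1}_z\in g(z)$ be the intersection of $C^n_z$ with
all the sets that appear in ($\beta$) for this $z$.

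We check by induction on $k$ that, for $n_0<\cdots<n_k$,
\[
a_0(w_{n_0})\cdots a_k(w_{n_k})\in C^{n_0}_z\;\hbox{ whenever }\;z=a_0{\mathbf y}\vee\cdots\vee a_k{\mathbf y}\in F.
\]
For $k=0$, this is ($\alpha$). For $k>0$, the element $z'=a_1{\mathbf y}\vee\cdots\vee a_k{\mathbf y}$ is in $F$, so
\[
a_1(w_{n_1})\cdots a_k(w_{n_k})\in C^{n_1}_{z'}\subseteq C^{n_0+1}_{z'}\subseteq a_0(w_{n_0})^{-1}C^{n_0}_z,
\]
as needed. Since $C^{n_0}_z$ is included in the color class $C^0_z$, the corollary follows.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AC} C. Agostini, E. Colla, {\em Ramsey monoids}, Trans. Amer. Math. Soc.; cited from arXiv:2012.02506.

\bibitem{BBH} V. Bergelson, A. Blass, N. Hindman, {\em Partition theorems for spaces of variable words}, Proc. London Math. Soc. 68 (1994), 449--476.

\bibitem{FK} H. Furstenberg, Y. Katznelson, {\em Idempotents in compact semigroups and Ramsey theory}, Israel J. Math. 68 (1989), 257--270.

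\bibitem{Go} W. T. Gowers, {\em Lipschitz functions on classical spaces}, European J. Combin. 13 (1992), 141--151.

\bibitem{HS} N. Hindman, D. Strauss, {\em Algebra in the Stone--{\v C}ech Compactification}, second edition, de Gruyter, 2012.

\bibitem{HM} D. Hobby, R. McKenzie, {\em The Structure of Finite Algebras}, Contemporary Mathematics 76, American Mathematical Society, 1988.

\bibitem{Lu} M. Lupini, {\em Gowers' Ramsey theorem for generalized tetris operations}, J. Combin. Theory Ser. A 149 (2017), 101--114; cited from arXiv:1603.09365.

\bibitem{Lu2} M. Lupini, {\em Actions of trees on semigroups, and an infinitary Gowers--Hales--Jewett Ramsey theorem}, arXiv:1611.06312.

\bibitem{So} S. Solecki, {\em Monoid actions and ultrafilter methods in Ramsey theory}, Forum Math. Sigma 7 (2019), e2; cited from arXiv:1611.06600.

\bibitem{To} S. Todorcevic, {\em Introduction to Ramsey Spaces}, Annals of Mathematics Studies 174, Princeton University Press, 2010.

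\end{thebibliography}

\end{document}
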